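\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Even higher Mahler measures and the bounds of Lal\'in and Sinha}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lal\'in and Sinha stated that the $2h$-higher Mahler measure of an integer
polynomial other than a monomial is at least $(\pi^2/48)^h$, and at least
$(\pi^2/12)^h$ if the polynomial is reciprocal. We show that their proof passes
through a false inequality. We then give a short proof of the first bound for
all $h\geq1$ and of the second for all $h\geq2$. For $h=1$ we prove the second
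bound outside an explicit class of polynomials of small Mahler measure. In that
class we obtain only $0.681\dots$ in place of $\pi^2/12=0.822\dots$.
\end{abstract}

\section{Introduction}

\begin{defn}
Write $\av{u}$ for the mean value of a function $u$ over the unit circle. For
$k\geq1$, the $k$-higher Mahler measure of a nonzero $P\in\C[x]$ is
\[m_k(P):=\av{\log^k|P|}.\]
\end{defn}

These quantities were introduced by Kurokawa, Lal\'in and Ochiai \cite{KLO}. The
first of them, $m=m_1$, is the logarithmic Mahler measure, and Lehmer
\cite{Lehmer} asked whether it takes arbitrarily small positive values on
$\Z[x]$. A polynomial of degree $n$ is \emph{reciprocal} if
$P(x)=\pm x^nP(1/x)$. The main theorem of Lal\'in and Sinha
\cite[Theorem 4]{LS} addresses Lehmer's question for even $k$. It asserts that
if $P\in\Z[x]$ is nonzero and not a monomial, then for all $h\geq1$,
\begin{align}
m_{2h}(P)&\geq(\pi^2/48)^h,\label{eq:general}\\
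m_{2h}(P)&\geq(\pi^2/12)^h\quad\text{if $P$ is reciprocal.}\label{eq:reciprocal}
\end{align}

The argument in \cite{LS} first proves $m_2(P)\geq\pi^2/12$ when all the roots
lie on the unit circle. Zhang \cite[Corollary 7.4]{Z} has recently obtained this
case for complex polynomials, and Dubickas and Pritsker \cite{DP} have found
sharp bounds for related means such as $\av{\log^+|P|}$. The argument in
\cite{LS} continues by extending $m_2(P)\geq\pi^2/12$ to all monic reciprocal
polynomials with rational coefficients, and derives \eqref{eq:general} and
\eqref{eq:reciprocal} from this. The extension is false.

\begin{prop}\label{counterexample}
The monic reciprocal polynomial
$R(x)=(x-\frac23)(x-\frac32)(x^2+\frac43x+1)$ satisfies $m_2(R)<\pi^2/12$.
\end{prop}

We have found no correction in the literature. To state what we can prove, set
\[\lambda:=\frac{(\sqrt2-1)\pi}{\sqrt3}=0.751\dots,\]
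and call $P\in\Z[x]$ \emph{exceptional} if it is reciprocal, has leading
coefficient $\pm1$, has a simple root on the unit circle, and satisfies
$0<m(P)<\lambda$.

\begin{thm}\label{main}
Let $P\in\Z[x]$ be nonzero and not a monomial.
\begin{enumerate}
\item Inequality \eqref{eq:general} holds for all $h\geq1$.
\item Inequality \eqref{eq:reciprocal} holds for $h=1$ if $P$ is not
exceptional. If $P$ is exceptional, then
$m_2(P)\geq2(\sqrt2-1)\,\pi^2/12=0.681\dots$.
\item Inequality \eqref{eq:reciprocal} holds for all $h\geq2$.
\end{enumerate}
\end{thm}

In particular, the negative answer to Lehmer's question for every $m_{2h}$
stands. Theorem \ref{main} falls short of the statement in \cite{LS} in one case:
\emph{we neither prove nor disprove \eqref{eq:reciprocal} when $h=1$ and $P$ is
exceptional.} By Proposition \ref{counterexample}, a proof in that case would
have to use the integrality of the middle coefficients, which plays no role in
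\cite{LS} or here.

Our proof treats the roots on and off the circle together, and needs neither
dilogarithms nor a minimization over the roots. It rests on the identity
$\av{A^2A'}=0$, where $A$ is the conjugate function of $\log|P|$. The use of $A$
and of a one-sided bound for $A'$ comes from Ganelius's approach to the
Erd\H{o}s--Tur\'an theorem \cite{G}; see also \cite{AM}. As in \cite{LS}, we pass
to larger $h$ by H\"older's inequality.

Parts 1 and 2 of Theorem \ref{main} are proved in Section \ref{sec:m2}, and
Part 3 in Section \ref{sec:m4}. In Section \ref{sec:discussion} we prove
Proposition \ref{counterexample} and comment on the remaining case.

\section{A lower bound for 2-Mahler measures}\label{sec:m2}

Powers of $x$ do not affect $m_k$, so we consider
$P(x)=a\prod_{j=1}^n(x-\alpha_j)$ with $n\geq1$ and $P(0)\neq0$. We abbreviate
$m=m(P)$ and $u_+=\max\{u,0\}$, and we put
\[\beta:=\pi/\sqrt{24}=0.6412\dots,\qquad\text{so that}\qquad
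\beta^2/2=\pi^2/48,\quad 2\beta^2=\pi^2/12.\]

\begin{thm}\label{m2}
\begin{enumerate}
\item If $P\in\C[x]$ and $|aP(0)|\geq1$, then $m_2(P)\geq\beta^2/2$.
\item If $P\in\R[x]$ is reciprocal and has exactly $\rho n$ simple roots on the
unit circle, then for every $s\geq0$,
\[m_2(P)\geq2\beta^2\rho+(4\beta s-s^2)(1-\rho)+m^2-2s(m-\log|a|).\]
\end{enumerate}
\end{thm}

We begin by reflecting the roots. Let $r_j=\overline{\alpha_j}$ if
$|\alpha_j|\leq1$, and $r_j=1/\alpha_j$ otherwise. Let $q_j$ be the number of
times that $r_j$ occurs among $r_1,\dots,r_n$, and set
\[F(x)=\prod_{j=1}^n(1-r_jx),\qquad y_j=\frac n2\log\frac1{|r_j|}\geq0.\]
By Jensen's formula, $m(F)=0$, $|P|=e^m|F|$ on the circle, and
\begin{equation}\label{eq:mean-y}
\frac1n\sum_{j=1}^ny_j=m-\frac12\log|aP(0)|.
\end{equation}
Parseval's identity for the power series of $\log F$ gives
\begin{equation}\label{eq:parseval}
m_2(P)=m^2+m_2(F),\qquad
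m_2(F)=\frac12\sum_{k\geq1}\frac{|r_1^k+\dots+r_n^k|^2}{k^2}.
\end{equation}

The main step is to bound $m_2(F)$ one root at a time.

\begin{prop}\label{local}
We have
\[m_2(F)\geq\frac1n\sum_{j=1}^nN(q_j,y_j)^2,\quad\text{where}\quad
N(q,y):=\left(\frac2\pi\int_0^{\pi/2}(qt-y\tan t)_+^2\,dt\right)^{1/2}.\]
\end{prop}

\begin{proof}
We may assume that all $|r_j|<1$, by replacing $F(x)$ with $F(\delta x)$ and
letting $\delta\uparrow1$. Indeed, the $q_j$ do not change, and both sides
converge, by \eqref{eq:parseval} and dominated convergence.

Take $\log F(0)=0$ and let $A(\theta)=\im\log F(e^{i\theta})$. The analytic
function $(\log F)^2$ has mean zero on the circle, so $m_2(F)=\av{A^2}$.
Moreover,
\[A'=\frac n2-\frac12\sum_{j=1}^nK_j,\qquad
K_j(\theta)=\re\frac{1+r_je^{i\theta}}{1-r_je^{i\theta}}>0.\]
Since $A$ is periodic, $\av{A^2A'}=0$. This says that
\[m_2(F)=\frac1n\sum_{j=1}^n\av{A^2K_j}.\]

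Fix $j$, and translate $\theta$ so that $r_j>0$. Then the Poisson kernel $K_j$
is even. The substitution $t=\frac12\int_0^\theta K_j$ maps $[0,\pi)$ onto
$[0,\pi/2)$ and satisfies
\[\frac\theta2\leq\tan\frac\theta2=\frac{1-r_j}{1+r_j}\tan t
=\tanh\left(\frac{y_j}n\right)\tan t\leq\frac{y_j}n\tan t.\]
Integrating $-A'\geq(q_jK_j-n)/2$ over $[-\theta,\theta]$, we find
\[A(-\theta)-A(\theta)\geq2q_jt-n\theta\geq2(q_jt-y_j\tan t).\]
Hence $A(\theta)^2+A(-\theta)^2\geq2(q_jt-y_j\tan t)_+^2$, and so
\[\av{A^2K_j}=\frac1\pi\int_0^{\pi/2}\left(A(\theta)^2+A(-\theta)^2\right)dt
\geq N(q_j,y_j)^2.\qedhere\]
\end{proof}

\begin{lem}\label{calculus}
We have $N(1,0)^2=2\beta^2$, and $N(q,y)\geq q\beta-y$ for all $q,y\geq0$.
\end{lem}

\begin{proof}
The first claim is immediate. For the second, let $\tau=5\pi/12$ and
$\phi(t)=3t-\tan t$. By concavity, $\phi\geq0$ on $[0,\tau]$. Integration by
parts gives
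\[I:=\int_0^\tau t\tan t\,dt
=-\tau\log\cos\tau-\frac\pi2\log2-\int_0^{\pi/12}\log\sin t\,dt=1.29413\dots,\]
where we evaluate the last integral from
$\log\sin t=\log t-t^2/6-t^4/180-\cdots$. It follows that
\[\int_0^\tau t\phi\,dt=\tau^3-I=0.94879\dots,\qquad
\int_0^\tau\phi\tan t\,dt=3I+\tau-\tan\tau=1.4593\dots,\]
and therefore $\int_0^\tau\phi^2\,dt<1.388$. By the Cauchy--Schwarz inequality,
\[0.948\,q-1.46\,y\leq\int_0^\tau(qt-y\tan t)_+\,\phi\,dt\leq1.477\,N(q,y).\]
This suffices, since $0.948/1.477>\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m2}]
For $s\geq0$, Lemma \ref{calculus} and $N^2\geq2sN-s^2$ give
\begin{equation}\label{eq:tangent}
N(q_j,y_j)^2\geq2q_j\beta s-s^2-2sy_j.
\end{equation}

Part 1. We use $q_j\geq1$ and $s=\beta/2$. By \eqref{eq:mean-y}, the average of
the $y_j$ is at most $m$. Thus \eqref{eq:parseval} and Proposition \ref{local}
yield
\[m_2(P)\geq m^2-\beta m+\tfrac34\beta^2\geq\beta^2/2.\]

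Part 2. A simple root on the circle has $q_j=1$ and $y_j=0$, so
$N(q_j,y_j)^2=2\beta^2$. Every other root has $q_j\geq2$, because the roots off
the circle come in pairs $\alpha,1/\overline\alpha$, which give the same $r_j$.
We apply \eqref{eq:tangent} to these other roots and average, using
\eqref{eq:mean-y} with $|P(0)|=|a|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Parts 1 and 2]
Part 1 follows from Theorem \ref{m2} and H\"older's inequality
$m_{2h}(P)\geq m_2(P)^h$.

Now let $P$ be reciprocal. Since $|a|\geq1$, the choices $s=\beta$ and
$s=(2-\sqrt2)\beta=\lambda/2$ in Theorem \ref{m2} give, respectively,
\begin{align}
m_2(P)&\geq\frac{\pi^2}{12}\left(1-\frac\rho2\right),\label{eq:rho}\\
m_2(P)&\geq\frac{\pi^2}{12}+m(m-\lambda)+\lambda\log|a|.\label{eq:m}
\end{align}
The first settles the case $\rho=0$. The second settles the cases $m=0$ and
$m\geq\lambda$. It also settles $|a|\geq2$, because
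$m(m-\lambda)\geq-\lambda^2/4>-\lambda\log2$. In every case it gives
$m_2(P)\geq\pi^2/12-\lambda^2/4=2(\sqrt2-1)\,\pi^2/12$.
\end{proof}

\section{A lower bound for 4-Mahler measures}\label{sec:m4}

The loss in \eqref{eq:rho} is proportional to $\rho$. In this section we recover
it in $m_4$ from the singularities of $f:=\log|P|$ on the circle.

\begin{prop}\label{tail}
If at least $\rho n$ of the roots of $P$ lie on the unit circle, then for all
$v\geq0$,
\[\av{(|f|-v)_+}\geq\frac\rho2\,e^{-2v}.\]
\end{prop}

For $Q\in\C[x]$ of degree at most $n$, put $DQ=Q-\frac2nxQ'$. We need a case of
Arestov's inequality \cite{A}. For completeness we include the standard
argument, which proves an inequality of de Bruijn and Springer \cite{BS} and then
averages it; compare \cite[Section 6]{QZ}.

\begin{lem}\label{arestov}
We have $\av{\log^+|DQ|}\leq\av{\log^+|Q|}$.
\end{lem}

\begin{proof}
Suppose that $G$ has degree at most $n$ and no zeros in the open unit disk. Then
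$G=G(0)\prod_{j=1}^n(1-c_jx)$ with $|c_j|\leq1$, and
\begin{equation}\label{eq:D}
\frac{DG}G=\frac1n\sum_{j=1}^n\frac{1+c_jx}{1-c_jx}
\end{equation}
has positive real part in the disk. So $DG$ has no zeros there either.

Given $Q\neq0$, reflection of its roots produces such a $G$ with $|Q|=|G|$ on the
circle and $|Q|\leq|G|$ inside. For $|w|<1$ the polynomial $G+wQ$ has no zeros in
the disk, so neither has $DG+wDQ$. This forces $|DQ|\leq|DG|$ in the closed disk,
whence
\[m(DQ)\leq m(DG)=\log|G(0)|=m(Q).\]
Apply this to $Q+\zeta$, noting that $D(Q+\zeta)=DQ+\zeta$, and average over
$|\zeta|=1$. The lemma follows, as the average of $\log|z+\zeta|$ is $\log^+|z|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tail}]
Let $H=DF/F$ and $\varepsilon=e^{-2v}\leq1$. Consider \eqref{eq:D} for $F$ on the
circle. The terms with $|r_j|=1$ are purely imaginary, and the others have
positive real part with mean 1. Thus $\re H\geq0$ and $\av{\re H}\leq1-\rho$.
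By Jensen's formula,
\[\av{\log|\varepsilon H-e^{i\psi}|}=m(\varepsilon DF-e^{i\psi}F)
\geq\log|\varepsilon-e^{i\psi}|.\]
We average over $\psi$, as in Cartan's identity, but with the nonnegative weight
$1-\cos\psi$. The Fourier series of the logarithm shows that
\[U(z):=\frac1\pi\int_0^{2\pi}(1-\cos\psi)\log|z-e^{i\psi}|\,d\psi=
\begin{cases}\re z,&|z|\leq1,\\ \re(1/z)+2\log|z|,&|z|\geq1.\end{cases}\]
In particular $U(z)\leq\re z+2\log^+|z|$ when $\re z\geq0$. Therefore
\[\varepsilon=U(\varepsilon)\leq\av{U(\varepsilon H)}
\leq\varepsilon(1-\rho)+2\av{\log^+|\varepsilon H|}.\]
Finally, let $Q=e^{m-v}F$. On the circle, $\log|Q|=f-v$ and
$\log|\varepsilon H|=\log|DQ|-f-v$. By Lemma \ref{arestov},
\[\frac{\rho\varepsilon}2\leq\av{\log^+|\varepsilon H|}
\leq\av{(f-v)_+}+\av{(-f-v)_+}=\av{(|f|-v)_+}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part 3]
Let $c=\pi^2/12<1$, and let $\rho$ be as in Theorem \ref{m2}. By Taylor's
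formula,
\[(f^2-c)^2\geq(f^2-1)_+^2=\int_1^\infty(12v^2-4)(|f|-v)_+\,dv.\]
Proposition \ref{tail} then gives
\[\av{(f^2-c)^2}\geq\frac\rho2\int_1^\infty(12v^2-4)e^{-2v}\,dv
=\frac{13\rho}{2e^2}\geq c^2\rho.\]
Combining this with \eqref{eq:rho}, we obtain
\[m_4(P)=\av{(f^2-c)^2}+2c\,m_2(P)-c^2\geq c^2\rho+c^2(2-\rho)-c^2=c^2.\]
For $h\geq2$, H\"older's inequality yields $m_{2h}(P)\geq m_4(P)^{h/2}\geq c^h$.
\end{proof}

\section{Discussion on the exceptional case}\label{sec:discussion}

\begin{proof}[Proof of Proposition \ref{counterexample}]
Put $r=2/3$ and $\gamma=\arccos(-2/3)$. The reflected roots of $R$ are
$r,r,e^{i\gamma},e^{-i\gamma}$, and $m(R)=\log\frac32$. We use
\eqref{eq:parseval} and the Fourier series
$2\sum_{k\geq1}k^{-2}\cos^2k\gamma=\pi^2/12+(\gamma-\pi/2)^2$ to write
\[m_2(R)-\frac{\pi^2}{12}=\log^2\frac32+\arcsin^2\frac23
+2\sum_{k\geq1}\frac{r^k(r^k+2\cos k\gamma)}{k^2}.\]
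The first two terms on the right add up to $0.6969\dots$. To five decimal places,
the series begins
\[-0.44444+0.02469+0.06340-0.02164+0.00581+0.00181<-0.370,\]
and its remaining terms contribute at most $\frac3{49}\sum_{k\geq7}r^k<0.011$.
Hence $m_2(R)-\pi^2/12<0.697-0.718<0$.
\end{proof}

The proof of \cite[Theorem 12]{LS} divides a reciprocal integer polynomial by its
leading coefficient and argues that the quotient has $m_2\geq\pi^2/12$. For
$18x^4-15x^3-16x^2-15x+18$ that quotient is $R$. The error lies in the appeal to
\cite[Proposition 14]{LS}, which minimizes a sum of functions of independent
variables. It is applied to the pairwise products of the moduli of the roots, and
these cannot be varied independently. The case of roots on the circle
\cite[Theorem 8]{LS} is not affected.

We know of no integer polynomial that violates \eqref{eq:reciprocal}. The table
gives approximate values, obtained from \eqref{eq:parseval}, for $R$ and for three
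exceptional polynomials. They are not used in any proof.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$P(x)$ & $m(P)$ & $m_2(P)$\\
\hline
$R(x)=x^4-\frac56x^3-\frac89x^2-\frac56x+1$ & 0.41 & 0.78\\
$x^4-x^3-x^2-x+1$ & 0.54 & 0.85\\
$x^6-x^5-x^3-x+1$ & 0.41 & 0.89\\
$x^6-x^4-x^3-x^2+1$ & 0.34 & 1.02\\
\hline
\end{tabular}
\end{center}

The second row is obtained by rounding the coefficients of $R$, and its $m_2$
exceeds $\pi^2/12$ by less than four percent. So if \eqref{eq:reciprocal} holds
for $h=1$ and all exceptional $P$, it holds for an arithmetic reason and with
little to spare.

\begin{thebibliography}{99}

\bibitem{AM} F. Amoroso and M. Mignotte, On the distribution of the roots of
polynomials, \emph{Ann. Inst. Fourier} 46 (1996), 1275--1291.

\bibitem{A} V. V. Arestov, On integral inequalities for trigonometric polynomials
and their derivatives, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 45 (1981), 3--22.

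\bibitem{BS} N. G. de Bruijn and T. A. Springer, On the zeros of
composition-polynomials, \emph{Indag. Math.} 9 (1947), 406--414.

\bibitem{DP} A. Dubickas and I. Pritsker, Lower bounds for Mahler-type measures
of polynomials, \emph{Proc. Amer. Math. Soc.} 151 (2023), 3673--3680.

\bibitem{G} T. Ganelius, Sequences of analytic functions and their zeros,
\emph{Ark. Mat.} 3 (1954), 1--50.

\bibitem{KLO} N. Kurokawa, M. Lal\'in and H. Ochiai, Higher Mahler measures and
zeta functions, \emph{Acta Arith.} 135 (2008), 269--297.

\bibitem{LS} M. Lal\'in and K. Sinha, Higher Mahler measure for cyclotomic
polynomials and Lehmer's question, \emph{Ramanujan J.} 26 (2011), 257--294. All
references are to the version arXiv:1106.1304.

\bibitem{Lehmer} D. H. Lehmer, Factorization of certain cyclotomic functions,
\emph{Ann. of Math.} 34 (1933), 461--479.

\bibitem{QZ} H. Queff\'elec and R. Zarouf, On Bernstein's inequality for
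polynomials, arXiv:1903.10801.

\bibitem{Z} T. Zhang, Baernstein's quasi-norm monotonicity conjecture for
polynomials with unimodular zeros, arXiv:2610.02009.

\end{thebibliography}

\end{document}
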